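\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym,a4wide}

\newcommand{\ATL}{\textbf{ATL}}
\newcommand{\ATLs}{\ensuremath{\mathbf{ATL}^{*}}}
\newcommand{\ATLsc}{\ensuremath{\mathbf{ATL}_{sc}}}
\newcommand{\ATLssc}{\ensuremath{\mathbf{ATL}^{*}_{sc}}}
\newcommand{\CTLs}{\ensuremath{\mathbf{CTL}^{*}}}
\newcommand{\GL}{\textbf{GL}}
\newcommand{\SL}{\textbf{SL}}
\newcommand{\SLtwo}{\ensuremath{\mathbf{SL}^{2}}}
\newcommand{\Tower}{\textbf{Tower}}
\newcommand{\vp}{\varphi}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\until}{\mathbin{\mathcal{U}}}
\newcommand{\coal}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\glq}{\exists\!\!\exists}
\newcommand{\Lmv}{\ensuremath{\mathcal{L}_{\mathrm{mv}}}}
\newcommand{\Lout}{\ensuremath{\mathcal{L}_{\mathrm{out}}}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\step}{\mathsf{step}}
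\newcommand{\ext}{\mathsf{ext}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Is}{\mathsf{Is}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\hor}{\mathsf{hor}}
\newcommand{\ver}{\mathsf{ver}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\CC}{\mathsf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Two-variable Strategy Logic and the limits of decidability\\
for logics of committed strategies}
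\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that satisfiability for the two-variable fragment of
  Strategy Logic is decidable, and \Tower-complete, over concurrent
  games with public moves. Neither the number of moves nor the nesting
  of quantifiers and temporal operators is bounded. In particular,
  two-agent \ATLs\ with strategy contexts is decidable over such
  games. Both hypotheses are necessary: three variables give
  undecidability, and if agents observe only states, then \ATL\ with
  strategy contexts is undecidable already for two agents. We also show
  that \ATL\ with irrevocable perfect-recall strategies and the Game
  Logic of Alur, Henzinger, and Kupferman are decidable for two agents
  and undecidable for three or more, whether or not moves are public.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
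\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Logics of strategic ability describe what agents can achieve in a
concurrent game. A procedure that tests a formula of such a logic for
satisfiability, and builds a model when there is one, designs a
multiagent system from its specification. For the Alternating-time
temporal logic \ATL\ (\cite{AHK02}) this problem is well understood.
It has been solved by automata in \cite{GD06}, by type elimination in
\cite{WLWW06}, and by incremental tableaux in \cite{GS09}; the
extension \ATLs\ is decidable as well (\cite{Schewe08}).

All these procedures rely on the fact that an \ATL-strategy is
forgotten as soon as the next coalition quantifier is reached. The same
fact prevents \ATL\ from saying what one agent can do \emph{given} the
strategy of another, and hence from expressing best responses and
equilibria. Several logics keep agents committed to their strategies
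instead: Game Logic \GL\ (\cite{AHK02}), \ATL\ with irrevocable
strategies (\cite{AGJ07}), \ATL\ with strategy contexts, or \ATLsc\
(\cite{BDLM09}, \cite{LM15}), and Strategy Logic \SL\ (\cite{CHP10},
\cite{MMPV17}). Goranko and Shkatov \cite{GS09} name the first two
among the logics to which their decision procedure should be extended.

What has been learned since about satisfiability for such logics is
largely negative. Troquard and Walther \cite{TW12} proved \ATLsc\
undecidable by embedding the product logic $\mathbf{S5}^n$. As the
latter is undecidable only for $n \geq 3$, their argument does not
cover the basic case of a system facing its environment.
Satisfiability for \SL\ is undecidable (\cite{MMPV17}), and Pshenitsyn
\cite{Psh26} has recently shown it to be as hard as second-order
arithmetic; both proofs use more than two strategy variables.
Decidability has been recovered in two ways. Laroussinie and Markey
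(\cite{LM13}, \cite{LM15}) obtain it for \ATLsc\ by restricting the
games, which must be turn-based or have a number of moves bounded in
advance. Others restrict the interaction between goals and
quantifiers, as in the one-goal fragment of \SL\ (\cite{MMPV17}) and
its flat conjunctive-goal fragment (\cite{ABM19}).

The aim of this paper is to find out how far decidability extends when
neither restriction is made. The answer depends on how many strategies
a formula can hold at once and on whether agents observe each other's
moves. Public moves correspond to the \emph{bijective} frames
of \cite{GS09}, in which distinct move vectors lead to distinct states.
Our results are as follows.

\begin{center}
  \small
  \begin{tabular}{|l|c|c|}
    \hline
    logic & bijective frames & all frames \\ \hline
    \SL, two variables, any number of agents & \Tower-complete & undecidable \\
    \ATLsc\ and \ATLssc, two agents & \Tower-complete & undecidable \\
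    \GL\ and irrevocable \ATLs, two agents & decidable & decidable \\
    \GL\ and irrevocable \ATL, three or more agents & undecidable & undecidable \\
    \SL, three variables & undecidable & undecidable \\ \hline
  \end{tabular}
\end{center}

\noindent
In each decidable case, a satisfiable formula has a finite model, which
the procedure constructs. To our knowledge, the first three rows are
new. The last two use the idea of \cite{TW12} and are included to show
that the others cannot be improved. Observation of moves is known to
affect the invariance of \SL\ under bisimulation (\cite{GHPW19}). The
table shows that it also determines whether the logic is decidable,
although it makes no difference to \ATL-satisfiability.

The main step is a way of eliminating a strategy quantifier when the
game at each state is a matrix of unbounded size. We show that the
quantifier can be replaced by a parity automaton whose transitions
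\emph{count} moves, and that two first-order variables suffice for the
counting. We use Walukiewicz's automata for trees of arbitrary
branching (\cite{Wal02}) and the decidability of two-variable logic
with counting (\cite{GOR97}, \cite{PH05}). The reduction of emptiness
to a one-step problem follows \cite{FLV10} and \cite{HS22}. Our lower
bounds use strategies to label states, a device also found in
\cite{LM15} and \cite{Psh26}.

The paper is organized as follows. Section~\ref{sec:prelim} defines the
logics. Section~\ref{sec:local} introduces local automata and a
tableau game for their emptiness problem. In Section~\ref{sec:main} we
develop the decision procedure for two-variable \SL\ and determine its
complexity, and in Section~\ref{sec:variations} we adapt it to the
other logics. Section~\ref{sec:limits} contains the undecidability
results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: logics of committed strategies}
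\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Concurrent game models and game trees}

\begin{definition}
  A \emph{concurrent game model} (CGM) is a tuple
  $(\Sigma,S,D,\delta,L)$, where
  \begin{itemize}
  \item $\Sigma=\{1,\ldots,n\}$ is a set of \emph{agents} and
    $S \neq \emptyset$ is a set of \emph{states};
  \item $D_i(s)$ is a finite, non-empty set of \emph{moves} of agent
    $i$ at $s$;
  \item $\delta$ assigns to each $s$ and each \emph{move vector}
    $m\in\prod_i D_i(s)$ a \emph{successor} of $s$, written
    $s\cdot m$;
  \item $L(s)$ is the set of atomic propositions true at $s$.
  \end{itemize}
  The model, or its \emph{frame} $(\Sigma,S,D,\delta)$, is
  \emph{bijective} if $s\cdot m\neq s\cdot m'$ whenever $m\neq m'$. It
  is \emph{square} if, at each $s$, all agents have the same set of
  moves, denoted by $D(s)$.
\end{definition}

For $A\subseteq\Sigma$, an \emph{$A$-move} at $s$ is a choice of a move
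for each agent in $A$. Its \emph{outcomes} are the states $s\cdot m$
such that $m$ extends it.

A \emph{game tree} is a CGM whose successor relation is a rooted tree;
we call its states \emph{nodes}. The \emph{unravelling} of a CGM from
$s$ is the game tree whose nodes are the finite sequences of successive
states starting with $s$. A \emph{strategy} of agent $i$ in a game tree
assigns to each node $t$ a move in $D_i(t)$. We define truth in game
trees only, and say that a sentence is true at a state of a CGM if it
is true at the root of the unravelling. This is the usual semantics,
with perfect recall of states. The set $\Sigma$ is always given
together with the formula, and models have exactly these agents.

\begin{remark}
  If strategies may also depend on past move vectors, we say that moves
  are \emph{public}. Recording the last move vector in the state turns
  a CGM with public moves into an equivalent bijective CGM, and
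  preserves finiteness. In a bijective CGM, the states already
  determine the moves. Thus, satisfiability with public moves is the
  same problem as satisfiability over bijective frames.
\end{remark}

\subsection{Strategy Logic and its two-variable fragment}

\begin{definition}
  Formulae of \SL\ are given by the grammar
  \[
    \vp := p \mid \neg\vp \mid \vp\wedge\vp \mid \exists x\,\vp \mid
    \nxt_\beta\,\vp \mid \vp\until_\beta\vp,
  \]
  where $p$ is an atomic proposition, $x$ is a strategy variable, and
  the \emph{binding} $\beta$ is an $n$-tuple of strategy variables, not
  necessarily distinct. The fragment \SLtwo\ consists of the formulae
  that use only the variables $x$ and $y$.
\end{definition}

Variables may be requantified. The remaining connectives, $\forall$,
and $\Box_\beta$ are defined as usual. In \cite{MMPV17} bindings are
separate operators; our syntax attaches to each temporal operator the
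binding in force there.

Formulae of \SL\ are interpreted in square game trees, at a node $t$
and under an assignment $\chi$ of strategies to variables. The
\emph{play} of $\beta$ from $t$ is the sequence given by $t_0=t$ and
$t_{j+1}=t_j\cdot(\chi(\beta_1)(t_j),\ldots,\chi(\beta_n)(t_j))$. Atoms
and connectives have their usual meaning, and
\begin{itemize}
\item $t,\chi\Vdash\exists x\,\vp$ iff
  $t,\chi[x\mapsto\sigma]\Vdash\vp$ for some strategy $\sigma$;
\item $t,\chi\Vdash\nxt_\beta\,\vp$ iff $t_1,\chi\Vdash\vp$;
\item $t,\chi\Vdash\vp\until_\beta\psi$ iff, for some $j\geq0$, we have
  $t_j,\chi\Vdash\psi$ and $t_{j'},\chi\Vdash\vp$ for all $j'<j$.
\end{itemize}

A formula is \emph{plain} if its variables are among $x_1,\ldots,x_n$
and its only binding is $(x_1,\ldots,x_n)$, which we then omit. Plain
formulae are interpreted in all game trees, square or not, with $x_i$
ranging over the strategies of agent $i$. For $n=2$ we write $x,y$ for
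$x_1,x_2$.

\begin{example}
  If $g_1$ and $g_2$ are temporal goals of two agents, then the plain
  sentence
  $\exists x\exists y\,((\exists x\,g_1\to g_1)\wedge(\exists
  y\,g_2\to g_2))$ says that there is a Nash equilibrium. For any
  number of agents, \SLtwo\ can say that there is a symmetric
  equilibrium, by comparing the binding $(x,\ldots,x)$ with the
  bindings in which one agent deviates to $y$. Such statements may be
  negated and may occur inside other goals.
\end{example}

\subsection{Strategy contexts, irrevocable strategies, and Game Logic}
\label{sec:logics}

The state formulae $\vp$ and path formulae $\psi$ of \ATLs\ are given by
\[
  \vp := p\mid\neg\vp\mid\vp\wedge\vp\mid\coal{A}\psi, \qquad
  \psi := \vp\mid\neg\psi\mid\psi\wedge\psi\mid\nxt\psi\mid\psi\until\psi .
\]
In \ATL, each $\coal{A}$ is followed by a single temporal operator
applied to state formulae. The two semantics with commitment are most
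easily stated as translations $\vp\mapsto\vp^C$ into plain formulae,
where $C$ is the set of agents already committed; initially,
$C=\emptyset$. The translations commute with the connectives and the
temporal operators, and $\exists x_A$ abbreviates the block of
quantifiers $\exists x_i$, $i\in A$.
\begin{itemize}
\item With \emph{strategy contexts} (the logics \ATLsc\ and \ATLssc), a
  new strategy replaces an old one:
  $(\coal{A}\psi)^C=\exists x_A\,\forall x_{\Sigma\setminus(A\cup
    C)}\,\psi^{A\cup C}$. There is also an operator releasing $A$ from
  its commitment, which replaces $C$ with $C\setminus A$.
\item With \emph{irrevocable strategies} (for \ATL, this is the logic
  MIATL of \cite{AGJ07}), the old strategy prevails:
  $(\coal{A}\psi)^C=\exists x_{A\setminus C}\,\forall
  x_{\Sigma\setminus(A\cup C)}\,\psi^{A\cup C}$.
\end{itemize}
Conversely, every plain sentence is expressible in \ATLsc. Indeed,
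after the prefix $\coal{\Sigma}\bot\until\cdots$ all agents are
committed; one can then write $\coal{\{i\}}\bot\until\vp$ for
$\exists x_i\,\vp$ and put $\coal{\emptyset}$ before every temporal
operator.

The formulae of \GL\ are the Boolean combinations of atoms and of
formulae $\glq A.\,\vartheta$, where $\vartheta$ is a \CTLs\ state
formula having \GL-formulae in place of atoms. The \emph{outcome tree}
of strategies for $A$ from $t$ consists of the nodes reachable from $t$
when $A$ follows them. The formula $\glq A.\,\vartheta$ is true at $t$
if $\vartheta$ is true in some such outcome tree, its \GL-subformulae
being evaluated in the whole game tree. Thus \GL, too, translates into
plain formulae: $\glq A$ becomes $\exists x_A$, and the path quantifier
$\mathsf{E}$ of $\vartheta$ becomes $\exists x_{\Sigma\setminus A}$.

\subsection{Automata on trees of arbitrary branching}

An infinite sequence of priorities satisfies the \emph{parity
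  condition} if the largest one occurring infinitely often is even. We
use the positional determinacy of parity games and the determinization
of automata on infinite words; see \cite{GTW02}. The class \Tower\
(\cite{Schmitz16}) consists of the problems solvable in time bounded by
a tower of exponentials of elementary height; hardness is under
elementary reductions.

\begin{definition}
  A \emph{tree automaton} is a tuple
  $\mathcal{N}=(Q,I,\lab,k,\Delta,\Omega)$, where $Q$ is a finite set
  of states, $I\subseteq Q$, $\lab$ assigns a letter to each state,
  $k\geq1$, $\Delta(q)\subseteq\{0,\ldots,k\}^Q$, and
  $\Omega:Q\to\mathbb{N}$. The \emph{profile} of a function $f$ into
  $Q$ is the map $q\mapsto\min(k,|f^{-1}(q)|)$. A \emph{run} on a
  labelled unordered tree is a map $h$ from nodes to $Q$ such that
  \begin{itemize}
  \item each node $z$ has label $\lab(h(z))$;
  \item the restriction of $h$ to the children of $z$ has its profile
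    in $\Delta(h(z))$;
  \item the priorities along every infinite branch satisfy the parity
    condition.
  \end{itemize}
  The run is \emph{accepting} if it assigns a state in $I$ to the root.
\end{definition}

\begin{theorem}[Walukiewicz \cite{Wal02}]
  \label{thm:wal}
  For every sentence of monadic second-order logic (MSO) one can
  compute a tree automaton accepting exactly the labelled unordered
  trees, of arbitrary branching, that satisfy it.
\end{theorem}

The construction takes time bounded by a tower of exponentials whose
height is linear in the number of quantifier alternations.

We will need the following form of the theorem. Given MSO-formulae
$\Phi_1(z),\ldots,\Phi_l(z)$, apply it to the sentence saying that $l$
extra labels mark exactly the nodes satisfying the respective formulae,
and then erase the extra labels from $\lab$. The result is a
\emph{query automaton}: it accepts every tree, and it has sets
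$F_j\subseteq Q$ such that, in every accepting run $h$, we have
$h(z)\in F_j$ iff $\Phi_j(z)$ holds.

\begin{lemma}
  \label{lem:count}
  Let $q\in Q$, and let a list $J(d)\subseteq Q$ be given for every
  element $d$ of a set $X$. Whether there is a function $f:X\to Q$ with
  profile in $\Delta(q)$ and with $f(d)\in J(d)$ for all $d$ depends,
  computably, only on the numbers $\min(k|Q|,|J^{-1}(Y)|)$, for
  $Y\subseteq Q$.
\end{lemma}

\begin{proof}
  Let $f$ be such a function and let $|J^{-1}(Y)|\geq k|Q|$. Some state
  $r$ occurs at least $k$ times on $J^{-1}(Y)$. Replace $J^{-1}(Y)$
  with any other set of at least $k|Q|$ elements. On the new set, use
  every state as often as on the old one, but at most $k$ times, and
  give $r$ to the remaining elements. The profile does not change.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local automata}
\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

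The automata of this section read game trees, and their transitions can
inspect the whole game played at a node. We treat two kinds of them in
parallel: one for \SLtwo\ and one for \GL.

\subsection{Two local languages}

The \emph{local structure} at a node $t$ consists of the sets $D_i(t)$,
the successors of $t$, the map $m\mapsto t\cdot m$, and $L(t)$. Given a
finite set $Z$ of \emph{marks}, a \emph{$Z$-marking} assigns a subset
of $Z$ to each successor.

\begin{definition}
  \mbox{}
  \begin{enumerate}
  \item The language \Lmv\ is interpreted in square bijective local
    structures. It has two variables, $u$ and $v$, ranging over $D(t)$,
    the connectives, and the quantifiers $\exists^{\geq j}$. Its atoms
    are the atomic propositions, $u=v$, and $X(\beta)$ for $X\in Z$ and
    $\beta\in\{u,v\}^n$. The last says that the successor along the
    move vector denoted by $\beta$ is marked with $X$.
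  \item The language \Lout\ is interpreted in all local structures with
    two agents. Its sentences are the Boolean combinations of atomic
    propositions and of expressions $\langle A\rangle\gamma$, saying
    that the set of outcomes of some $A$-move satisfies $\gamma$. Here
    $\gamma$ is a Boolean combination of statements ``at least $j$
    elements satisfy $B$'', with $B$ a Boolean combination of marks.
  \end{enumerate}
  A formula is \emph{monotone} if adding marks to successors never
  makes it false.
\end{definition}

\begin{lemma}
  \label{lem:localsat}
  Given a sentence of either language and a non-empty
  $\mathcal{R}\subseteq2^Z$, one can decide in elementary time whether
  the sentence is true in some local structure under a marking with
  values in $\mathcal{R}$.
\end{lemma}

\begin{proof}
  We may fix the truth values of the atomic propositions.

  For \Lmv, replace each atom $X(\beta)$ with $X_\beta(u,v)$, where
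  $X_\beta$ is a binary predicate. Let $\bar\beta$ be $\beta$ with $u$
  and $v$ exchanged. Add the universal closures of
  \[
    X_\beta(u,v)\leftrightarrow X_{\bar\beta}(v,u), \qquad
    X_\beta(u,u)\leftrightarrow X_{(u,\ldots,u)}(u,v), \qquad
    \{X \mid X_\beta(u,v)\}\in\mathcal{R}.
  \]
  The first two say that different descriptions of the same move vector
  receive the same marks. By bijectivity, different move vectors can be
  marked independently; those with three or more distinct entries may
  receive any member of $\mathcal{R}$. We have thus obtained an
  instance of finite satisfiability for two-variable logic with
  counting, which is decidable in nondeterministic exponential time
  (\cite{GOR97}, \cite{PH05}).

  For \Lout, let $W$ be the set of successors and let $\mathcal{F}_i$
  be the family of the sets of outcomes of the moves of agent $i$. Then
  \begin{center}
    $(*)$\quad $\mathcal{F}_1$ and $\mathcal{F}_2$ both have union $W$,
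    and every $X\in\mathcal{F}_1$ meets every $Y\in\mathcal{F}_2$.
  \end{center}
  Conversely, any such families on $W=\{s_0,\ldots,s_{m-1}\}$ come from
  a local structure (compare \cite{BBE17}). Give agent $i$ the moves
  $\mathcal{F}_i\times\mathbb{Z}_m$, and send $((X,j),(Y,j'))$ to
  $s_{j+j'}$ if this state is in $X\cap Y$, and to some element of
  $X\cap Y$ otherwise. The outcomes of $(X,j)$ then form the set $X$,
  and likewise for $(Y,j')$. So it suffices to bound $|W|$.

  Call the members of $\mathcal{R}$ colours, let $N=|\mathcal{R}|$, and
  let $k\geq1$ bound the numbers $j$ in the sentence. The \emph{type}
  of a subset of $W$ records how many elements of each colour it has,
  up to $k$. There are at most $K=(k+1)^N$ types. Truth of the sentence
  depends only on the type of $W$ and on the sets of types occurring in
  $\mathcal{F}_1$ and in $\mathcal{F}_2$.

  Take a model with $|W|$ least. In each $\mathcal{F}_i$, keep only one
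  member of each type that occurs and, for each $s\in W$, one member
  containing $s$. In each set kept, and in $W$ itself, choose a subset
  of the same type with at most $kN$ elements. At most
  $(2K+2|W|+1)(kN)^2$ ordered pairs lie within a chosen subset, while
  at least $|W|^2/N-|W|$ ordered pairs consist of distinct elements of
  the same colour. If the second number exceeded the first, we could
  identify two elements of the same colour that lie in no common chosen
  subset. This would preserve $(*)$, the type of $W$, and the types of
  the sets kept, contradicting minimality. Hence $|W|$ is elementarily
  bounded.
\end{proof}

\subsection{Recognizable properties}

For the rest of this section, we fix one of the two languages and
consider only the game trees in which it is interpreted.

\begin{definition}
  A \emph{local automaton} is a tuple
  $\mathcal{A}=(Q,q_0,(\gamma_q)_{q\in Q},\Omega)$, where $Q$ is
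  finite, $q_0\in Q$, each $\gamma_q$ is a monotone sentence with marks
  from $Q$, and $\Omega:Q\to\mathbb{N}$. Its \emph{acceptance game} on
  a game tree has positions $(t,q)$. At $(t,q)$, Eve picks a
  $Q$-marking satisfying $\gamma_q$ at $t$; Adam picks a successor $t'$
  and one of its marks $q'$; the play continues from $(t',q')$. A
  player who cannot move loses, and Eve wins an infinite play if it
  satisfies the parity condition. The automaton \emph{accepts} $t$ if
  Eve wins from $(t,q_0)$. A property of nodes is \emph{recognizable}
  if some local automaton accepts exactly the nodes having it.
\end{definition}

\begin{lemma}
  \label{lem:closure}
  The following hold effectively.
  \begin{enumerate}
  \item Atomic propositions are recognizable, and recognizable
    properties are closed under the Boolean operations.
  \item Suppose that the monotone sentences $\gamma_q$ may also use
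    marks $P$ that stand for recognizable properties, each $P$ being
    placed on exactly the successors that have it. Then the property
    accepted is still recognizable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) For an atom $p$, take $\gamma_{q_0}=p$. For a conjunction, add to
  the disjoint union of two automata an initial state whose sentence is
  the conjunction of their initial sentences.

  For negation, we dualize, as in \cite{MS87}: add $1$ to all
  priorities, and replace $\gamma_q$ with the sentence saying that the
  complement of the marking does not satisfy $\gamma_q$. By
  monotonicity, a marking satisfying $\gamma_q$ and one satisfying its
  dual have a mark in common on some successor. So Eve cannot win both
  games, since her two strategies would produce an infinite play
  satisfying both parity conditions. Suppose that Adam wins the
  original game, and fix a positional winning strategy for him. At
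  $(t,q)$, let Eve mark $t'$ with $q'$ whenever this strategy answers
  some legal marking with $(t',q')$. The complement of her marking is
  not legal, as his answer to it would lie in both. Hence her marking
  satisfies the dual sentence. The resulting plays follow Adam's
  strategy, so she wins the dual game.

  (2) Add a disjoint copy of an automaton for each $P$, and replace the
  mark $P$ with its initial state. Eve can safely place this mark
  exactly where $P$ holds, and by monotonicity she loses nothing by
  placing it everywhere $P$ holds.
\end{proof}

A \emph{test} is a formula of the local language all of whose marks
stand for recognizable properties. Every test can be written as a
monotone one: replace each occurrence of a mark $P$ under an odd number
of negations with $\neg\overline{P}$, where $\overline{P}$ stands for
the complementary property.

\subsection{A tableau game for emptiness}

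The next argument is the standard reduction to one-step satisfiability
(\cite{FLV10}, \cite{HS22}), in the form that we need.

\begin{theorem}
  \label{thm:empty}
  It is decidable in elementary time whether a local automaton accepts
  the root of some game tree. If it does, then it accepts the root of
  the unravelling of a finite CGM, which can be computed.
\end{theorem}

\begin{proof}
  A \emph{thread} through a sequence $R_1R_2\ldots$ of binary relations
  on $Q$ is a sequence $q_0q_1\ldots$, starting with the initial state,
  such that $(q_{j-1},q_j)\in R_j$ for all $j\geq1$. Let $\mathcal{D}$
  be a deterministic parity word automaton accepting the sequences all
  of whose infinite threads satisfy the parity condition. For
  $Y\subseteq Q$, let $\gamma_Y$ be the conjunction of the sentences
  $\gamma_q$, $q\in Y$, with every mark $q'$ in $\gamma_q$ renamed
  $(q,q')$. A marking for $\gamma_Y$ thus assigns a relation on $Q$ to
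  each successor.

  The \emph{tableau game} has positions $(Y,e)$, where $e$ is a state
  of $\mathcal{D}$. It starts with $Y=\{q_0\}$ and $e$ initial. Eve
  picks a non-empty set $\mathcal{R}$ of relations such that $\gamma_Y$
  is satisfiable with values in $\mathcal{R}$, and Adam picks
  $R\in\mathcal{R}$. The next position consists of the image of $Y$
  under $R$ and the $R$-successor of $e$. Priorities are those of
  $\mathcal{D}$. By Lemma~\ref{lem:localsat}, this finite parity game
  can be built and solved in elementary time.

  Suppose that a root is accepted, and fix a positional winning
  strategy for Eve in the acceptance game. For each successor $t'$ of a
  node $t$, let $R(t')$ consist of the pairs $(q,q')$ such that $(t,q)$
  is winning and the strategy there marks $t'$ with $q'$. In the
  tableau game, Eve keeps a node $t$ such that $(t,q)$ is winning for
  all $q\in Y$. She plays the set of all $R(t')$ and, when Adam picks
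  $R$, moves to a successor $t'$ with $R(t')=R$. Every thread is a play
  following her strategy, so she wins.

  Conversely, fix a positional winning strategy for Eve in the tableau
  game. For each winning position, find a finite marked local structure
  witnessing her choice. Build a game tree by giving the root the
  structure of the initial position, and giving a successor marked with
  $R$ the structure of the position reached along $R$. This tree is the
  unravelling of a finite CGM, whose states are the root and the
  successors in the chosen structures. At $(t,q)$, let Eve mark $t'$
  with $q'$ iff $(q,q')$ is in the relation marking $t'$. She only
  meets states $q$ in the set $Y$ of the current position, so her moves
  are legal. Every infinite play is a thread through a sequence
  accepted by $\mathcal{D}$, so she wins.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A decision procedure for two-variable Strategy Logic}
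\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Sections~\ref{sec:brief}--\ref{sec:elim}, all game trees are square
and bijective, and the local language is \Lmv.

\subsection{Brief description of the procedure}
\label{sec:brief}

We translate a sentence of \SLtwo\ into a local automaton and apply
Theorem~\ref{thm:empty}. The translation rests on three observations.

First, a formula with one free variable, denoting a strategy $\sigma$,
can be evaluated on a tree in which one coordinate of every matrix is
fixed by $\sigma$. We call this tree the \emph{view} of $\sigma$. We
will show that the formula is an MSO-property of the view, once the
view is labelled with the results of finitely many tests.

Secondly, the plays of two strategies $\sigma$ and $\rho$ stay within a
subtree of bounded branching that lies in both views. Quantifying over
$\rho$ on this subtree is monadic quantification in the view of
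$\sigma$.

Thirdly, the rest of $\rho$ matters only for the formulae whose sole
free variable denotes $\rho$. These are checked by a tree automaton on
the view of $\rho$. By bijectivity, $\rho$ can be chosen independently
below the different moves played against it. So the automaton needs to
know only how many such moves there are of each kind, and this is
a new test.

\subsection{Views}

For moves $a,b$ and $E\subseteq\Sigma$, let $[a,b]_E$ be the move
vector with $b$ in the places from $E$ and $a$ elsewhere. Let $\Lambda$
be a finite set of tests with free variables among $u,v$. We always
assume that $\Lambda$ contains the test $u=v$. We denote by
$\tp_\Lambda(t,a,b)$ the set of tests in $\Lambda$ true at $t$ when
$u=a$ and $v=b$.

\begin{definition}
  The \emph{view} $V_\Lambda(w,\sigma)$ of a strategy $\sigma$ from a
  node $w$ is the following labelled tree, with two kinds of nodes
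  distinguished by their labels. Its \emph{positions} are nodes of the
  game tree. The root is the position $w$, labelled $\emptyset$.
  \begin{itemize}
  \item The children of a position $t$ are the \emph{replies} $(t,b)$,
    for $b\in D(t)$. The label of $(t,b)$ is
    $\tp_\Lambda(t,\sigma(t),b)$.
  \item If $b\neq\sigma(t)$, the children of $(t,b)$ are the positions
    $t\cdot[\sigma(t),b]_E$, labelled $E$, for
    $\emptyset\neq E\subseteq\Sigma$.
  \item If $b=\sigma(t)$, the only child of $(t,b)$ is the position
    $t\cdot(b,\ldots,b)$, labelled $\emptyset$.
  \end{itemize}
\end{definition}

By bijectivity, \emph{no node of the game tree occurs twice in a view}.
The subtree of a view at a position $t$ is $V_\Lambda(t,\sigma)$,
except for the label of the root.

For tree automata running on views, we assume that states with reply
labels have priority $0$. To arrange this, record in each state the
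priority of the parent's state, and give a position the larger of its
own priority and its parent's.

\subsection{Strategies accepted by a tree automaton}

Fix $\Lambda$ and a tree automaton $\mathcal{N}$ over the labels of
$\Lambda$-views. For a state $q$ with a position label, say that a node
$t$ has the property $P_q$ if, for some strategy $\rho$, the view
$V_\Lambda(t,\rho)$, with its root relabelled $\lab(q)$, has a run
assigning $q$ to the root.

We describe one step of such a run in \Lmv, using states as marks.
Think of $u$ as the move of $\rho$. The formula $\rep_r(u,v)$ is false
unless $r$ has a reply label, in which case it says that the reply $v$
can be given the state $r$. More precisely, it says that
\begin{itemize}
\item the tests in $\Lambda$ true of $(u,v)$ are exactly those in
  $\lab(r)$; and
\item there is a family of states $q_E$ with $\lab(q_E)=E$ and with
  profile in $\Delta(r)$, such that the successor along $[u,v]_E$ is
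  marked with $q_E$ for all $E$. Here $E$ ranges over $\{\emptyset\}$
  if $u=v$ and over the non-empty subsets of $\Sigma$ otherwise.
\end{itemize}
The first condition is a test, which we write in monotone form, and the
second is a finite disjunction. So $\rep_r$ is monotone. Next, consider
the statements
\[
  \begin{array}{ll}
    \step_q(u): & \text{there is } f:D(t)\to Q \text{ with profile in }
    \Delta(q) \text{ such that}\\
    & \rep_{f(d)}(u,d) \text{ holds for all } d;\\[1mm]
    \ext_{q,r,r'}(u,v): & \text{there is } f:D(t)\to Q
    \text{ with profile in } \Delta(q),\ f(u)=r, \text{ and } f(v)=r'\\
    & \text{such that } \rep_{f(d)}(u,d)
    \text{ holds for all } d\notin\{u,v\}.
  \end{array}
\]

\begin{lemma}
  \label{lem:step}
  Both statements are effectively expressible in \Lmv, the first by a
  monotone formula.
\end{lemma}

\begin{proof}
  Let $J(d)=\{r''\mid\rep_{r''}(u,d)\}$. For each $Y$ and $j$, the
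  condition $|J^{-1}(Y)|\geq j$ is expressed by a formula
  $\exists^{\geq j}v\,(\ldots)$ with free variable $u$. By
  Lemma~\ref{lem:count}, $\step_q(u)$ is a Boolean combination of such
  formulae. It is monotone, since adding marks only enlarges the lists.

  The statement $\ext_{q,r,r'}(u,v)$ is false if $u=v$ and $r\neq r'$.
  Otherwise, apply Lemma~\ref{lem:count} after replacing $J(u)$ with
  $\{r\}$ and $J(v)$ with $\{r'\}$. The new counts up to $k|Q|$ are
  determined by the old counts up to $k|Q|+2$, by the old lists $J(u)$
  and $J(v)$, and by whether $u=v$. All these are expressible with the
  variables $u$ and $v$.
\end{proof}

\begin{lemma}
  \label{lem:Pq}
  Each property $P_q$ is effectively recognizable.
\end{lemma}

\begin{proof}
  Take as states those of $\mathcal{N}$ with position labels, with
  their priorities, and put $\gamma_q=\exists u\,\step_q(u)$. By
  Lemma~\ref{lem:closure}(2), it suffices to show that Eve wins from
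  $(t,q)$ iff $t$ has $P_q$.

  Given a strategy $\rho$ and a run, Eve marks each successor that is a
  position of the view with its state in the run. These moves are
  legal, and every play follows a branch of the run, so she wins.

  Conversely, given a winning strategy for Eve, we define $\rho$ and a
  run from the root downwards. Suppose that the position $t'$ has
  received the state $q'$. Her marking at $(t',q')$ provides a value of
  $u$, which we take as $\rho(t')$; a function $f$, which gives the
  states of the replies; and, for each reply, states $q_E$ for its
  children. Since no node occurs twice in a view, each position
  receives one state and $\rho$ is well defined; outside the view it is
  arbitrary. Every branch of the run is a play following Eve's
  strategy, and so satisfies the parity condition.
\end{proof}

Consequently, $\ext_{q,r,r'}$ becomes a test when every mark $q'$ in it
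is read as $P_{q'}$. From now on, we read it in this way.

\subsection{Eliminating a strategy quantifier}
\label{sec:elim}

A formula of \SLtwo\ that begins with a quantifier has at most one free
variable. We write $t,\sigma\Vdash\vp$ if such a formula holds at $t$
when that variable denotes $\sigma$.

\begin{lemma}
  \label{lem:main}
  For every formula $\vp$ of \SLtwo\ beginning with a quantifier, one
  can compute a set of tests $\Lambda$ and an MSO-formula $\Phi(z)$
  such that, in every game tree, for all $w$ and $\sigma$ and all
  positions $t_0$ of $V_\Lambda(w,\sigma)$,
  \[
    t_0,\sigma\Vdash\vp \quad\text{iff}\quad
    V_\Lambda(w,\sigma)\models\Phi(t_0).
  \]
\end{lemma}

\begin{proof}
  We use induction on the quantifier depth of $\vp$. Note that
  $\Lambda$ can always be enlarged, if $\Phi$ is made to ignore the new
  tests. By symmetry, let $\vp=\exists y\,\psi$. The formula $\psi$ is
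  built by connectives and temporal operators from atoms, from formulae
  $\xi_1,\ldots,\xi_m$ beginning with $\exists y$, and from formulae
  $\zeta_1,\ldots,\zeta_l$ beginning with $\exists x$. The $\xi_i$
  depend only on the strategy $\sigma$ denoted by $x$, and the
  $\zeta_j$ only on the strategy $\rho$ denoted by $y$.

  The inductive hypothesis gives a common set of tests $\Lambda'$ and
  MSO-formulae for the $\zeta_j$. Let $\mathcal{N}$ be a query
  automaton for these formulae, with sets $F_1,\ldots,F_l$, and let
  $P_q$, $\rep$, and $\ext$ be defined from $\Lambda'$ and
  $\mathcal{N}$. Let $\Lambda$ consist of
  \begin{itemize}
  \item $u=v$, the atoms of $\psi$, and the tests supplied by the
    inductive hypothesis for the $\xi_i$;
  \item $\lambda(v,u)$ and $\lambda(v,v)$, for all
    $\lambda(u,v)\in\Lambda'$;
  \item $\ext_{q,r,r'}(v,u)$, for all states $q,r,r'$ of $\mathcal{N}$.
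  \end{itemize}
  Write $V$ for $V_\Lambda(w,\sigma)$.

  \medskip\noindent\emph{Step 1: the common part of two strategies.}
  For a strategy $\rho$, let $K$ be the least set of nodes that
  contains $t_0$ and is closed under the maps
  \[
    \nx_E(t)=t\cdot[\sigma(t),\rho(t)]_E \qquad (E\subseteq\Sigma).
  \]
  Let $g$ be the restriction of $\rho$ to $K$. We call the set
  $G=\{(t,g(t))\mid t\in K\}$ of replies of $V$ the \emph{trace} of
  $\rho$.

  Traces are MSO-definable in $V$ from $t_0$. Indeed, a set $G$ of
  replies is a trace iff no two of its members have the same parent,
  and their parents form the least set that contains $t_0$ and, for
  every $(t,b)\in G$, the children of $(t,b)$ and of $(t,\sigma(t))$.
  The reply $(t,\sigma(t))$ is identified by the test $u=v$. The maps
  $\nx_E$ are definable from $G$: the node $\nx_E(t)$ is the child of
  $(t,\sigma(t))$ if $E=\emptyset$ or $g(t)=\sigma(t)$, and the child
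  of $(t,g(t))$ labelled $E$ otherwise.

  The play of a binding $\beta$ from a node of $K$ is obtained by
  iterating $\nx_E$ with $E=\{i\mid\beta_i=y\}$, so it stays in $K$. On
  $K$, the atoms of $\psi$ can be read from the labels of replies, and
  the $\xi_i$ are MSO-definable by the inductive hypothesis. Therefore,
  translating the connectives and temporal operators in the usual way,
  we obtain an MSO-formula $\Psi(t_0,G,Z_1,\ldots,Z_l)$ that has the
  same truth value as $\psi$ has at $t_0$ under $\sigma$ and $\rho$,
  provided that
  \[
    (\dagger)\qquad G \text{ is the trace of } \rho
    \quad\text{and}\quad
    Z_j=\{t\in K\mid t,\rho\Vdash\zeta_j\} \text{ for all } j.
  \]
  It remains to express in $V$ that, for a given trace $G$ and given
  sets $Z_j$, some $\rho$ satisfies $(\dagger)$.

  \medskip\noindent\emph{Step 2: the core.}
  Let $\rho$ have trace $G$, and put $V'=V_{\Lambda'}(t_0,\rho)$. The
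  \emph{core} of $V'$ consists of the positions $t\in K$ and of their
  replies $(t,g(t))$ and $(t,\sigma(t))$ in $V'$. The first of these
  replies has the label $\tp_{\Lambda'}(t,g(t),g(t))$ and the single
  child $\nx_\Sigma(t)$, labelled $\emptyset$. The second, if different
  from the first, has the label $\tp_{\Lambda'}(t,g(t),\sigma(t))$ and
  the children $\nx_E(t)$, labelled $\Sigma\setminus E$, for
  $E\neq\Sigma$. Thus the core, with its labels, depends on $\rho$ only
  through $G$, and it contains all children of its replies.

  Call a map $h$ from the core to the states of $\mathcal{N}$
  \emph{good} if
  \begin{enumerate}
  \item $h(t_0)\in I$, and $h$ satisfies the conditions on a run that
    concern labels, the children of replies, and infinite branches of
    the core;
  \item $Z_j=\{t\in K\mid h(t)\in F_j\}$ for all $j$;
  \item for every $t\in K$, the test $\ext_{q,r,r'}(g(t),\sigma(t))$
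    holds at $t$, where $q$, $r$, and $r'$ are the values of $h$ at
    $t$, $(t,g(t))$, and $(t,\sigma(t))$.
  \end{enumerate}
  The existence of a good map is MSO-expressible in $V$. Indeed, $h$
  can be coded by a labelling of $K$ with triples of states. By the
  choice of $\Lambda$, the label of the reply $(t,g(t))$ \emph{in $V$}
  determines both reply labels of the core at $t$ and the truth of the
  tests in~(3). The remaining conditions concern only the maps $\nx_E$
  and the branches of $K$.

  \medskip\noindent\emph{Step 3: some $\rho$ satisfies $(\dagger)$ iff
    there is a good map.}
  Suppose that $\rho$ satisfies $(\dagger)$. Take an accepting run of
  $\mathcal{N}$ on $V'$ and let $h$ be its restriction to the core.
  Condition (1) is clear, and (2) holds by the inductive hypothesis and
  the definition of a query automaton. Every position of $V'$ has the
  property $P_{q'}$, where $q'$ is its state in the run. Hence the
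  states of the replies of $t$ give a function $f$ witnessing~(3).

  Conversely, let $h$ be good. For each $t\in K$, choose $f$
  witnessing~(3). For each $d\notin\{g(t),\sigma(t)\}$, give the reply
  $(t,d)$ the state $f(d)$, and choose states $q_E$ witnessing
  $\rep_{f(d)}(g(t),d)$. Each node $t'=t\cdot[g(t),d]_E$, where
  $E\neq\emptyset$, then has the property $P_{q_E}$; choose a strategy
  and a run witnessing this. By bijectivity, the subtrees of the game
  tree rooted at all these nodes $t'$ are disjoint from each other and
  from $K$. So there is a single strategy $\rho$ that agrees with $g$
  on $K$ and with the chosen strategy on each subtree. Its trace is
  $G$.

  Together, $h$, the functions $f$, and the chosen runs assign a state
  to each node of $V_{\Lambda'}(t_0,\rho)$ and satisfy the conditions
  on labels and profiles. Every infinite branch either stays in the
  core or eventually follows one of the chosen runs, so the parity
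  condition holds. We have thus obtained an accepting run. By (2) and
  the definition of a query automaton, $(\dagger)$ follows.

  \medskip
  We can now let $\Phi(t_0)$ say that there are a trace $G$ and sets
  $Z_1,\ldots,Z_l$ that admit a good map and satisfy $\Psi$.
\end{proof}

\subsection{Decidability and complexity}
\label{sec:complexity}

\begin{theorem}
  \label{thm:main}
  Satisfiability of \SLtwo-sentences over square bijective frames is
  decidable and belongs to \Tower. Every sentence satisfiable over such
  frames has a finite square bijective model, which can be computed.
\end{theorem}

\begin{proof}
  A sentence $\theta$ is equivalent to $\exists y\,\theta$. Apply
  Lemma~\ref{lem:main} to the latter, and take a query automaton for
  $\Phi$, with set $F$. Then $\theta$ is true at $t$ iff $t$ has $P_q$
  for some $q\in I\cap F$ with the position label $\emptyset$. By
  Lemmas~\ref{lem:Pq} and~\ref{lem:closure}, this property is
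  effectively recognizable, so Theorem~\ref{thm:empty} applies.

  In Lemma~\ref{lem:main}, the number of quantifier alternations in
  $\Phi$ is $O(|\vp|)$: each operator adds a bounded number, and so
  does the description of traces and good maps. Each of the at most
  $|\theta|$ applications of Theorem~\ref{thm:wal} therefore costs
  $O(|\theta|)$ exponentials, and every other step is elementary. The
  total time is bounded by a tower of height $O(|\theta|^2)$.
\end{proof}

For the lower bound, and again in Section~\ref{sec:limits}, we let a
strategy assign values to nodes. Here the formulae are plain, there are
two agents, and game trees are arbitrary.

Let $T$ be a finite ordered set with $|T|\geq2$ and least element
$\tau_0$, and take atoms $e^i_\tau$ for $i=1,2$ and $\tau\in T$. The
\emph{value} at $t$ of a strategy $\sigma$ of agent~1 is the least
$\tau$ such that $t,\sigma\Vdash\forall y\,\nxt e^1_\tau$, or $\tau_0$
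if there is none. It depends only on the move $\sigma(t)$. For
$X\subseteq T$, a formula $\val_1[X]$, with free variable $x$, says
that the value is in $X$. Define $\val_2[X]$ symmetrically, and put
\begin{align*}
  \Free &:= \textstyle\bigwedge_{\tau\in T}
  (\exists x\,\val_1[\{\tau\}]\wedge\exists y\,\val_2[\{\tau\}]),\\
  \One_1(p) &:= \neg\bigl(\exists y\,\nxt(p\wedge\val_1[\{\tau_0\}])
  \wedge\exists y\,\nxt(p\wedge\neg\val_1[\{\tau_0\}])\bigr),
\end{align*}
with $\One_2(p)$ symmetric. A \emph{choice node} is one at which each
agent picks an element of $T$, and the successor along $(\tau,\tau')$
satisfies $e^1_\tau$ and $e^2_{\tau'}$ and no other atom of this form.
Choice nodes satisfy $\Free$.

\begin{lemma}
  \label{lem:one}
  Let all successors of $t$ satisfy $\Free$. A move $a$ of agent $i$ at
  $t$ has at most one outcome satisfying $p$ iff all strategies of $i$
  playing $a$ at $t$ satisfy $\One_i(p)$ at $t$.
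\end{lemma}

\begin{proof}
  A strategy has one value at each node, and can be given any
  prescribed values at distinct successors of $t$ without changing its
  move at $t$.
\end{proof}

\begin{theorem}
  \label{thm:hard}
  Satisfiability of plain two-agent sentences is \Tower-hard over
  bijective frames and over square bijective frames.
\end{theorem}

\begin{proof}
  We reduce from the truth, over $\omega$, of sentences
  $Q_1p_1\ldots Q_kp_k\,\psi$ of quantified linear temporal logic,
  where $k\geq1$ and $\psi$ is quantifier-free. This problem is
  \Tower-hard (\cite{SVW87}, \cite{Schmitz16}). Let $T$ be the power
  set of $\{1,\ldots,k\}$, let $p$ be a new atom, and let $\alpha$ be
  \[
    \forall x\forall y\,\Box\bigl(\Free\wedge\exists x\exists y\,\nxt p
    \wedge\forall x\,(\One_1(p)\wedge\exists y\,\nxt\neg p)
    \wedge\forall y\,(\One_2(p)\wedge\exists x\,\nxt\neg p)\bigr).
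  \]
  This sentence is true in the square bijective tree in which every
  node is a choice node and $p$ holds exactly after the move vector
  $(\tau_0,\tau_0)$.

  In any model of $\alpha$, call a pair of strategies \emph{main} if it
  satisfies $\Box\nxt p$ at the root. Main pairs exist. By
  Lemma~\ref{lem:one}, two main pairs with a common component have the
  same play. Put
  $b_j(x):=\exists y\,\nxt(\neg p\wedge\val_1[\{\tau\mid j\in\tau\}])$,
  and define $b_j(y)$ symmetrically. Along the play of a main pair, the
  formulae $b_1,\ldots,b_k$ associate with each of the two strategies
  an infinite word over $T$. Every move has an outcome violating $p$,
  and such outcomes lie off the play. By choosing its values there, we
  can make either strategy spell any word, while keeping its moves
  along the play.

  Let $z_j$ be $x$ for odd $j$ and $y$ for even $j$. Let $\theta_k$ be
  $\psi$ with each $p_i$ replaced by $b_i(z_k)$. Put
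  $\eta_j=\Box(\nxt p\wedge\bigwedge_{i<j}(b_i(x)\leftrightarrow
  b_i(y)))$, and let $\theta_{j-1}$ be
  $\exists z_j\,(\eta_j\wedge\theta_j)$ or
  $\forall z_j\,(\eta_j\to\theta_j)$, according to $Q_j$. Thus
  $z_j$ copies the first $j-1$ bits from $z_{j-1}$ and chooses the
  $j$th freely. By downward induction on $j$, a main pair satisfies
  $\theta_j$ iff the first $j$ bits of the word of $z_j$ satisfy
  $Q_{j+1}p_{j+1}\ldots Q_kp_k\,\psi$. Hence
  $\alpha\wedge\exists x\exists y\,(\Box\nxt p\wedge\theta_0)$ is
  satisfiable iff the given sentence is true.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some variations of the method}
\label{sec:variations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Strategy contexts}

To apply Theorem~\ref{thm:main} to \ATLssc, we only have to allow the
two agents different sets of moves.

\begin{theorem}
  \label{thm:sc}
  For two agents, satisfiability over bijective frames is
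  \Tower-complete for \ATLsc\ and for \ATLssc, and is decidable for
  \GL\ and for \ATLs\ with irrevocable strategies. Every formula
  satisfiable over these frames has a finite bijective model.
\end{theorem}

\begin{proof}
  By Section~\ref{sec:logics} and Theorem~\ref{thm:hard}, it suffices
  to reduce the satisfiability of a plain sentence $\theta$ over
  bijective frames to Theorem~\ref{thm:main}. Take a new atom $p$. In a
  square bijective tree $\mathcal{T}$, call a move $a$ at $t$
  \emph{left} if $p$ holds at $t\cdot(a,a)$, and \emph{right}
  otherwise. The sentence
  \[
    \alpha:=\forall x\forall y\,\Box_{(x,y)}
    (\exists x\,\nxt_{(x,x)}\,p\wedge\exists y\,\nxt_{(y,y)}\neg p)
  \]
  says that every node has moves of both kinds. In that case, let
  $\mathcal{T}^-$ be the bijective tree obtained by restricting agent~1
  to left moves and agent~2 to right moves. If $\mathcal{T}$ is the
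  unravelling of a finite bijective CGM, so is $\mathcal{T}^-$.
  Conversely, every bijective two-agent tree has the form
  $\mathcal{T}^-$, up to $p$: take the disjoint union of the two sets
  of moves at each node, and add new subtrees for the missing move
  vectors.

  Obtain $\theta'$ from $\theta$ by relativizing each $\exists x$ to
  $\forall y\,\Box_{(x,y)}\nxt_{(x,x)}\,p$ and each $\exists y$ to
  $\forall x\,\Box_{(x,y)}\nxt_{(y,y)}\neg p$. The first of these
  formulae says that $x$ plays left moves at all nodes reachable while
  agent~1 follows it. Its moves at other nodes do not affect the
  formula in the scope of the quantifier, so we may take them to be
  left, too; similarly for $y$. Strategies that are everywhere left
  (right) restrict to exactly the strategies of agent~1 (agent~2) in
  $\mathcal{T}^-$. By induction on subformulae, $\theta'$ is true in
  $\mathcal{T}$ iff $\theta$ is true in $\mathcal{T}^-$. So we test
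  $\alpha\wedge\theta'$.
\end{proof}

\subsection{Other conventions on moves}

Finiteness of the sets of moves was used for \SLtwo\ only in
Lemma~\ref{lem:localsat} and to obtain finite models. Since general
satisfiability for two-variable logic with counting is decidable as
well (\cite{GOR97}), satisfiability of \SLtwo\ over square bijective
frames remains decidable if infinite sets of moves are allowed.

In \cite{MMPV17}, all states share one set of moves. Decidability also
holds under this convention. For a set of finite size $N$, the tableau
game depends on $N$ only through which of finitely many sentences of
two-variable logic with counting have a model of size $N$. The set of
sizes of the finite models of such a sentence is effectively ultimately
periodic (\cite{KT15}, \cite{BKT24}), so only finitely many games have
to be solved. For a countably infinite set of moves, add to each of
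these sentences an axiom saying that a new binary predicate is an
injective, non-surjective function.

\subsection{Game Logic and irrevocable strategies over all frames}

In \GL, an agent cannot change its strategy while another remains
committed. With two agents, this makes bijectivity unnecessary.

\begin{theorem}
  \label{thm:gl}
  For two agents, satisfiability over all frames is decidable in
  elementary time for \GL\ and for \ATLs\ with irrevocable strategies.
  Every satisfiable formula has a finite model, which can be computed.
\end{theorem}

\begin{proof}
  We show by induction that every \GL-formula defines a property
  recognizable with \Lout. In view of Lemma~\ref{lem:closure}, we need
  only consider $\glq A.\,\vartheta$. Let $\vp_1,\ldots,\vp_l$ be the
  \GL-formulae that serve as the atoms of $\vartheta$, and label each
  node with the set of those true at it. Let $\mathcal{N}$ be a tree
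  automaton equivalent to $\vartheta$ on trees with such labels.

  Define a local automaton with the states and priorities of
  $\mathcal{N}$. Its sentence $\gamma_q$ says that, for some $A$-move,
  there is a function $f$ from the outcomes to $Q$, with profile in
  $\Delta(q)$, such that each outcome $t'$ is marked with $f(t')$ and
  has the label $\lab(f(t'))$. The condition on labels is a Boolean
  combination of recognizable properties, which we write in monotone
  form. By Lemma~\ref{lem:count}, $\gamma_q$ is then a monotone
  sentence of \Lout. No node occurs twice in an outcome tree. So,
  exactly as in Lemma~\ref{lem:Pq}, Eve wins from $(t,q)$ iff some
  outcome tree of $A$ from $t$, with its root relabelled $\lab(q)$, has
  a run assigning $q$ to the root. Thus $\glq A.\,\vartheta$ holds at
  $t$ iff, for some $q\in I$, the label of $t$ is $\lab(q)$ and Eve
  wins from $(t,q)$. This property is recognizable by
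  Lemma~\ref{lem:closure}.

  By introducing set variables for its subformulae, $\vartheta$ can be
  written in MSO with a bounded number of alternations. So
  $\mathcal{N}$ has elementary size, which does not depend on the
  automata for the $\vp_j$. Each level of nesting multiplies the size
  of the local automaton by an elementary function of the length of the
  input. The claim for \GL\ now follows from Theorem~\ref{thm:empty}.

  Finally, we translate \ATLs\ with irrevocable strategies into \GL.
  Once both agents are committed, only one play is left and coalition
  quantifiers have no effect. Let $\psi^\flat$ be $\psi$ with its
  coalition quantifiers erased. For $|C|\leq1$, let $(\cdot)_C$ commute
  with the connectives and temporal operators, and let
  $(\coal{A}\psi)_C$ be $\mathsf{E}\,\psi^\flat$ if $A\cup C=\Sigma$
  and $\neg\mathsf{E}\,\neg\psi_{A\cup C}$ otherwise. When
  $C=\emptyset$, prefix the first formula with $\glq\emptyset$ and the
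  second with $\glq A$. The plays compatible with the strategy of $C$
  are exactly the branches of its outcome tree. Hence, by induction,
  $\vp_C$ has the same meaning in that tree as $\vp^C$, and
  $\vp_\emptyset$ is the required \GL-formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limits of decidability}
\label{sec:limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{tiling system} consists of a finite set $T$, with $|T|\geq2$,
and relations $H,V\subseteq T^2$. A \emph{tiling} is a map
$\pi:\mathbb{N}^2\to T$ such that $\pi(i,j+1)\in H(\pi(i,j))$ and
$\pi(i+1,j)\in V(\pi(i,j))$ for all $i,j$, where $H(\tau)$ and
$V(\tau)$ denote the images of $\tau$. It is \emph{periodic} if it
factors through $\mathbb{Z}_m^2$ for some $m$, which we may take to be
even.

\begin{theorem}[Gurevich, Koryakov \cite{GK72}]
  \label{thm:gk}
  No decidable set contains all systems with a periodic tiling and
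  excludes all systems without a tiling.
\end{theorem}

For each of our undecidability results, we construct a sentence such
that every model yields a tiling and every periodic tiling yields a
finite model. The results therefore hold for satisfiability in finite
models as well.

\subsection{Two agents without public moves}

Without bijectivity, one successor can be an outcome of many move
vectors, and a strategy must have the same value there whichever of
them was played. We will use such shared successors as the coordinates
of a grid: states $r_0,r_1,\ldots$ for its rows and $c_0,c_1,\ldots$
for its columns. The tile at $(i,j)$ is stored as the value at $c_j$ of
strategies of agent~1 attached to $r_i$, and as the value at $r_i$ of
strategies of agent~2 attached to $c_j$.

A pair of strategies has only one outcome, so it can inspect only one
of these values. However, the model is free to choose which one. Each
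pair can therefore enforce a \emph{disjunction} of two conditions, and
we use several kinds of strategies to enforce all the disjunctions that
we need.

\begin{theorem}
  \label{thm:two}
  Satisfiability of plain two-agent sentences is undecidable over all
  frames and over square frames, even for sentences without $\until$ in
  which $\nxt$ is nested at most twice. Hence \ATLsc\ with two agents
  and \SLtwo\ are undecidable.
\end{theorem}

\begin{proof}
  Fix a tiling system, and take its tiles as the values of
  Section~\ref{sec:complexity}. We use atoms $\RR_0,\RR_1,\CC_0,\CC_1$,
  called \emph{anchors}; indices $h,h'$ are read modulo $2$.

  \medskip\noindent\emph{Types and clauses.}
  The \emph{kinds} of agent~1 are $\src$, $\link$, and $\hor_\tau$; the
  kinds of agent~2 are $\link$, $\rel_\tau$, and $\ver_\tau$; here
  $\tau$ ranges over $T$. A \emph{type} of an agent is a pair
  $(\kappa,h)$, where $\kappa$ is one of its kinds or the symbol
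  $\con$ (for ``connector''). Every type of every agent has an atom of
  its own. We put $\Is_1(\alpha):=\exists y\,\nxt\alpha$ for the types
  $\alpha$ of agent~1, and $\Is_2(\alpha'):=\exists x\,\nxt\alpha'$ for
  the types $\alpha'$ of agent~2.

  A \emph{literal} is a pair $(\CC_h,X)$ or $(\RR_h,X)$ with
  $X\subseteq T$. The first is meant to say that the value of agent~1
  at the $\CC_h$-outcome of agent~2 is in $X$. The second is meant to
  say that the value of agent~2 at the $\RR_h$-outcome of agent~1 is in
  $X$. To some pairs of types we assign a \emph{clause}, consisting of
  two literals with different anchors. In the table, $\tau$ and $\tau'$
  are arbitrary tiles and $\bar\tau=T\setminus\{\tau\}$.
  \[
    \begin{array}{|c|l|l|ll|}
      \hline
      & \text{agent 1} & \text{agent 2} & \text{clause} & \\ \hline
      1 & (\src,h) & (\rel_\tau,h') & (\CC_{h'},\bar\tau), & (\RR_h,\{\tau\}) \\
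      2 & (\hor_{\tau'},h) & (\rel_\tau,h') & (\RR_h,\bar\tau), & (\CC_{h'},\{\tau\}) \\
      3 & (\hor_\tau,h) & (\ver_{\tau'},h') & (\CC_{h'},\bar\tau), & (\RR_h,\{\tau\}) \\
      4 & (\hor_\tau,h) & (\link,h') & (\CC_{h'},\bar\tau), & (\CC_{h'+1},H(\tau)) \\
      5 & (\link,h) & (\ver_\tau,h') & (\RR_h,\bar\tau), & (\RR_{h+1},V(\tau)) \\
      \hline
    \end{array}
  \]
  Each literal $\ell$ gives two formulae. For $\ell=(\CC_h,X)$, put
  $\ell^1=\CC_h\wedge\val_1[X]$ and $\ell^2=\CC_h$. For
  $\ell=(\RR_h,X)$, put $\ell^1=\RR_h$ and
  $\ell^2=\RR_h\wedge\val_2[X]$. Then let
  \begin{align*}
    \Good_1(\alpha)&:=\Is_1(\alpha)\wedge\textstyle\bigwedge_{\alpha'}
    \forall y\,(\Is_2(\alpha')\to\nxt(\ell_1^1\vee\ell_2^1)),\\
    \Good_2(\alpha')&:=\Is_2(\alpha')\wedge\textstyle\bigwedge_{\alpha}
    \forall x\,(\Is_1(\alpha)\to\nxt(\ell_1^2\vee\ell_2^2)),
  \end{align*}
  where the conjunctions range over the pairs $(\alpha,\alpha')$ having
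  a clause, and $\ell_1,\ell_2$ is that clause. The first formula has
  only $x$ free and the second only $y$.

  \medskip\noindent\emph{The sentence.}
  Let $\theta$ be the conjunction of the following, for $h=0,1$ and all
  kinds $\kappa$ of agent~1:
  \begin{description}
  \item[A1] $\forall x\forall y\,\nxt(\Free\wedge\text{``at most one
      anchor holds''})$;
  \item[A2] $\forall x\,\One_1(\RR_h)\wedge
    \forall y\,(\Is_2(\con,h)\to\One_2(\RR_h))$;
  \item[A3] $\exists y\,\Is_2(\con,0)$;
  \item[A4] $\forall y\,(\Is_2(\con,h)\to
    \exists x\,(\Good_1(\kappa,h)\wedge\nxt\RR_h))$;
  \item[A5] $\forall x\,(\Is_1(\link,h)\to
    \exists y\,(\Is_2(\con,h+1)\wedge\nxt\RR_{h+1}))$;
  \end{description}
  and of the mirror images of (A2)--(A5), obtained by exchanging the
  agents, the variables, and $\RR$ with $\CC$.

  \medskip\noindent\emph{From a model to a tiling.}
  Let $\theta$ hold at the root. The formulae $\Is_i$ depend only on
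  the first move. So, by (A1), (A2), and Lemma~\ref{lem:one}, every
  move of agent~1 has at most one $\RR_h$-outcome, and so has every
  move of agent~2 of type $(\con,h)$.

  Start with a connector provided by (A3). Suppose that the $i$th
  connector, of type $(\con,i)$, has been chosen. For each kind
  $\kappa$, (A4) gives a strategy $\sigma_{i,\kappa}$ satisfying
  $\Good_1(\kappa,i)$ that meets this connector in an $\RR_i$-state. By
  uniqueness, it is the same state $r_i$ for all $\kappa$. Applying
  (A5) to $\sigma_{i,\link}$ gives the next connector, which meets
  $\sigma_{i,\link}$ in $r_{i+1}$. Thus $r_i$ is the only
  $\RR_i$-outcome of each $\sigma_{i,\kappa}$, and $r_{i+1}$ is the
  only $\RR_{i+1}$-outcome of $\sigma_{i,\link}$. Symmetrically, we
  obtain states $c_j$ and strategies $\rho_{j,\kappa'}$ satisfying
  $\Good_2(\kappa',j)$.

  Suppose that the types of $\sigma_{i,\kappa}$ and $\rho_{j,\kappa'}$
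  have a clause $\ell_1,\ell_2$. The successor reached by these two
  strategies satisfies both $\ell_1^1\vee\ell_2^1$ and
  $\ell_1^2\vee\ell_2^2$. As it satisfies at most one anchor, it
  satisfies $\ell^1\wedge\ell^2$ for one literal $\ell$ of the clause.
  By uniqueness, it is the state among $r_i,r_{i+1},c_j,c_{j+1}$ to
  which $\ell$ refers. Hence $\ell$ is true in its intended meaning.

  Let $\pi(i,j)$ be the value of $\sigma_{i,\src}$ at $c_j$, and write
  $\tau$ for it. By clause~1, $\rho_{j,\rel_\tau}$ has value $\tau$ at
  $r_i$. By clause~2, every $\sigma_{i,\hor_{\tau'}}$ has value $\tau$
  at $c_j$. By clause~3, every $\rho_{j,\ver_{\tau'}}$ has value $\tau$
  at $r_i$. These conclusions hold for all $i$ and $j$. So the value of
  $\sigma_{i,\hor_\tau}$ at $c_{j+1}$ is $\pi(i,j+1)$, and by clause~4
  it is in $H(\tau)$. Likewise, the value of $\rho_{j,\ver_\tau}$ at
  $r_{i+1}$ is $\pi(i+1,j)$, and by clause~5 it is in $V(\tau)$. Thus
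  $\pi$ is a tiling.

  \medskip\noindent\emph{From a periodic tiling to a finite model.}
  Let $\pi$ have even period $m$, and let $i,j$ range over
  $\mathbb{Z}_m$. The successors of the initial state are states $r_i$
  labelled $\RR_i$, states $c_j$ labelled $\CC_j$, one state labelled
  with each type, and one blank state. All of them are choice nodes,
  whose successors are sinks with a single move for each agent. At the
  initial state, agent~1 has moves $a_{i,\kappa}$ of type $(\kappa,i)$,
  moves $\hat a_j$ of type $(\con,j)$, and an untyped move $a_*$.
  Symmetrically, agent~2 has moves $b_{j,\kappa'}$, $\hat b_i$, and
  $b_*$. The transitions are as follows.
  \begin{itemize}
  \item A typed move, played against the untyped move of the other
    agent, leads to the state labelled with its type.
  \item The vectors $(a_{i,\kappa},\hat b_i)$ and
    $(a_{i-1,\link},\hat b_i)$ lead to $r_i$. The vectors
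    $(\hat a_j,b_{j,\kappa'})$ and $(\hat a_j,b_{j-1,\link})$ lead to
    $c_j$.
  \item Suppose that the types of $a_{i,\kappa}$ and $b_{j,\kappa'}$
    have a clause. Let its anchors $\RR_i,\RR_{i+1},\CC_j,\CC_{j+1}$
    refer to the states $r_i,r_{i+1},c_j,c_{j+1}$, with the values
    $\pi(i,j),\pi(i+1,j),\pi(i,j),\pi(i,j+1)$, respectively. Since
    $\pi$ is a tiling, one of the literals is then true. The vector
    leads to the state of that literal.
  \item All other vectors lead to the blank state.
  \end{itemize}
  To make the frame square, add moves that always lead to the blank
  state, and rename the moves.

  Now $\Is_1$ and $\Is_2$ express that the first move has the given
  type. The $\RR$-outcomes of $a_{i,\kappa}$ are among $r_i$ and
  $r_{i+1}$, which have different anchors. No other move of agent~1 has
  an $\RR$-outcome, and the only one of $\hat b_i$ is $r_i$. This gives
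  (A2), while (A1), (A3), and (A5) are immediate. The strategy that
  starts with $a_{i,\kappa}$ and picks $\pi(i,j)$ at every $c_j$
  satisfies $\Good_1(\kappa,i)$, by the choice of transitions. This
  gives (A4). The mirror images hold in the same way, using the
  strategy that starts with $b_{j,\kappa'}$ and picks $\pi(i,j)$ at
  every $r_i$.

  The theorem follows from Theorem~\ref{thm:gk} and
  Section~\ref{sec:logics}.
\end{proof}

\subsection{Three agents}

With three agents, the moves themselves can serve as coordinates, as in
\cite{TW12}. We give a direct reduction, which never revokes a
strategy.

\begin{theorem}
  \label{thm:three}
  For every $n\geq3$, satisfiability with $n$ agents is undecidable for
  \GL\ and for \ATL\ with irrevocable strategies, both over all frames
  and over bijective frames. Satisfiability for \SL\ with three
  variables is undecidable over square frames and over square bijective
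  frames.
\end{theorem}

\begin{proof}
  We take $n=3$; for larger $n$, treat agents $3,\ldots,n$ as a single
  agent. For propositional $B$, let $\Diamond B$ say that some outcome
  satisfies $B$. For a Boolean combination $\gamma$ of such statements,
  let $[A]\gamma$ say that $\gamma$ holds for the outcomes of every
  $A$-move. In \GL, this is $\neg\glq A.\,\neg\gamma$, with
  $\Diamond B=\mathsf{E}\nxt B$. With irrevocable strategies, it is
  $\neg\coal{A}(\bot\until\neg\gamma)$, with
  $\Diamond B=\neg\coal{\emptyset}\nxt\neg B$. In particular,
  $[A](\Diamond B\to\neg\Diamond\neg B)$ says that the truth of $B$ at
  a successor depends only on the moves of $A$.

  Use atoms to code three tiles $p,q,r$ at each successor, and take
  further atoms $N_{13}$, $N_{31}$, $N_{23}$, $N_{32}$. Our sentence
  says that
  \begin{itemize}
  \item $p$ depends only on agents $1,2$; $q$ only on agents $2,3$; $r$
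    only on agents $1,3$; and each $N_{ij}$ only on agents $i,j$;
  \item $[\{i\}]\Diamond N_{ij}$ holds for each of the four atoms
    $N_{ij}$;
  \item every successor satisfies $N_{13}\to q=p$,
    $N_{31}\to p\in H(q)$, $N_{23}\to r=p$, and $N_{32}\to p\in V(r)$.
  \end{itemize}
  In a model, we can choose moves $a_j$ of agent~1, $b_i$ of agent~2,
  and $c_j,c'_i$ of agent~3 such that $N_{13}(a_j,c_j)$,
  $N_{31}(c_j,a_{j+1})$, $N_{23}(b_i,c'_i)$, and $N_{32}(c'_i,b_{i+1})$
  hold. Put $\pi(i,j)=p(a_j,b_i)$. Then $q(b_i,c_j)=\pi(i,j)$, whence
  $\pi(i,j+1)\in H(\pi(i,j))$. Similarly, $r(a_j,c'_i)=\pi(i,j)$,
  whence $\pi(i+1,j)\in V(\pi(i,j))$.

  Conversely, let $\pi$ have period $m$. Give each agent the moves
  $\mathbb{Z}_m$, and let $(a,b,c)$ lead to a sink of its own, with
  $p=\pi(b,a)$, $q=\pi(b,c)$, and $r=\pi(c,a)$. Let $N_{13}$, $N_{31}$,
  $N_{23}$, and $N_{32}$ hold there iff $c=a$, $a=c+1$, $c=b$, and
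  $b=c+1$, respectively. With one move for each agent at the sinks,
  this is a finite square bijective model of the sentence. Lastly, for
  $n=3$ the translation of the sentence into a plain one has three
  variables.
\end{proof}

Only first moves matter in this proof, so it also applies to the
positional version of irrevocable \ATL\ from \cite{AGJ07}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
\label{sec:concluding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the constructive satisfiability problem remains
solvable when agents are committed to their strategies, provided that
at most two strategies are held at a time and that either moves are
public or commitments can only be dropped all at once. Neither proviso
can be removed. In particular, the extensions of the \ATL-tableaux to
Game Logic and to irrevocable strategies envisaged in \cite{GS09}
cannot exist for three or more agents, whereas for two agents with
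perfect recall the corresponding problems are decidable.

Some questions are not answered here. We have not determined the exact
complexity of two-agent \GL\ and irrevocable \ATL. Our positive results
assume perfect recall and a given set of agents; we have not treated
two named agents acting alongside a third, unnamed one, which is the
loose satisfiability of \cite{GS09}. Finally, it would be useful to
identify fragments of \SLtwo\ for which the tableau game of
Theorem~\ref{thm:empty} can be built incrementally and at a practical
cost.

\end{document}
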